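# Tame covers of $GL(r,F)$: reduction to level 0, types and the metaplectic correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-archimedean local field of residue characteristic $p$ and let $\widetilde G$ be a central extension of $GL_r(F)$ of finite degree $n$ prime to $p$. We prove that, over any algebraically closed field of characteristic different from $p$, each block of smooth representations of $\widetilde G$ is equivalent to a level-0 block of a cover of a product of general linear groups. We deduce that every Bernstein component of $\widetilde G$ has a type. We then compute the Flicker–Kazhdan metaplectic correspondence up to unramified twist: it raises both the simple character and the level-0 parameter to the $n$-th power. No relation between $p$ and $r$ is assumed.

*Keywords:* metaplectic correspondence, covering groups, type theory, Hecke algebras, blocks, level-0 representations. *MSC:* 22E50, 11F70.

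## Introduction

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$, and let $G=GL_r(F)$. A *tame cover* of $G$ is a topological central extension $\widetilde G$ of $G$ by a finite group $\mu$ whose order $n$ is prime to $p$. The best known examples are the covers of Kazhdan and Patterson [KP84]. For these, when $F$ has characteristic 0, Flicker and Kazhdan [FK86] (see also [Zou23a]) attach to each genuine square-integrable representation of $\widetilde G$ a square-integrable representation of $G$, its *lift*. The lift is characterized by a character identity and is produced by the trace formula, which does not say which representation it is.

The aim of this paper is to compute the inertial class of the lift, and to build the type theory of $\widetilde G$ in which the answer is expressed. Up to unramified twist, a square-integrable representation of $G$ is given by a maximal simple character $\theta$ and the Galois orbit of a character $\xi$ of the multiplicative group of a finite field. We attach similar data to representations of $\widetilde G$ and prove that, for a canonical choice of $\beta$-extensions, the lift is
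$$(\theta,\xi)\longmapsto(\theta^n,\xi^n)$$
(theorem 5.6). On the way we reduce every block of every tame cover to level 0, for complex and $\ell$-modular coefficients (theorems 4.2 and 4.3). We also construct a type for every Bernstein component (theorem 4.5).

For $G$ itself, types are due to Bushnell and Kutzko [BK93, BK99], and the reduction of $\ell$-modular blocks to level 0 is due to Chinello [Chi18]. For tame linear groups, reductions to level 0 are proved in [AFMO24] and [DF26]. The analogue of our problem for the Jacquet–Langlands correspondence was solved by Dotto [Dot22], after work of Bushnell–Henniart [BH11] and Sécherre–Stevens [SS19].

For covers, level-0 representations are studied in [HW09] and [LZ26]. Blondel [Blo85] constructs the supercuspidal representations for $r=2$ and studies their characters. For general $r$ and complex coefficients, Zou [Zou23b] constructs cuspidal and simple types and computes their Hecke algebras, leaving open the construction of types for a general component. We know of no earlier description of the lift in terms of types for general $r$.

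Our starting point is the idea of [Chi18]. One replaces a type by the Heisenberg representation $\eta$ of a pro-$p$-group, and identifies its Hecke algebra with a level-0 Hecke algebra of a centralizer $G'$ by means of explicit generators. A tame cover splits uniquely over pro-$p$-groups, so $\eta$ makes sense in $\widetilde G$. We observe that the product of a suitable generator with any basis element is supported on a set which the cover projects injectively. Hence the isomorphism lifts to all tame covers, with no cocycle computation.

To see that every irreducible representation of $\widetilde G$ contains some $\eta$, we use the fact that $G$ and $\widetilde G$ have the same topologically unipotent conjugacy classes. Finally, we test the character identity against products of a $\beta$-extension and a Green function. The use of the Glauberman correspondence and of primitive prime divisors in this last step follows [BH11, SS19, Dot22].

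Two questions are left open. We do not determine the unramified twist of the lift, and we say nothing about covers of degree divisible by $p$.

Section 1 contains a lifting criterion for isomorphisms of Hecke algebras, and section 2 collects what we need about $G$. In section 3 we lift Chinello's isomorphism. In section 4 we obtain the equivalence of categories and the types. Section 5 treats the metaplectic correspondence.

## 1. Preliminaries

In this section $\mathtt G$ is any locally profinite group with an open pro-$p$-subgroup, and $\mathrm{pr}:\widetilde{\mathtt G}\to\mathtt G$ is a tame cover with kernel $\mu$. We write $\widetilde H$ for the preimage of a subgroup $H$ and $\tilde g$ for a preimage of $g$. Representations are smooth, with coefficients in an algebraically closed field $R$ of characteristic different from $p$. Their category is denoted by $\mathscr R_R(\,\cdot\,)$.

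### 1.1. Tame covers

The preimage of a pro-$p$-subgroup is the direct product of $\mu$ and a unique pro-$p$-group. Let $\mathtt G_{tu}$ be the union of the pro-$p$-subgroups of $\mathtt G$. Each $u\in\mathtt G_{tu}$ then has a unique preimage $\mathbf s(u)$ lying in a pro-$p$-subgroup, and
$$\mathbf s(gug^{-1})=\tilde g\,\mathbf s(u)\,\tilde g^{-1}.\tag{1.1}$$
The map $\mathbf s$ is a homomorphism on pro-$p$-subgroups and on increasing unions of them, such as unipotent radicals. We use it to view these groups as subgroups of $\widetilde{\mathtt G}$.

**Lemma 1.1.** *Let $U_1,U_2$ be open pro-$p$-subgroups and $g\in\mathtt G$. Then $\mathrm{pr}$ maps $U_1\tilde gU_2$ bijectively onto $U_1gU_2$. For representations of $U_1$ and $U_2$, the intertwining spaces at $\tilde g$ and at $g$ are equal.*

*Proof.* If $u_1gu_2=g$ then $u_1=gu_2^{-1}g^{-1}$, so $\mathbf s(u_1)\tilde g\,\mathbf s(u_2)=\tilde g$ by (1.1). This gives the first assertion. The second follows directly from (1.1). ∎

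### 1.2. Lifting isomorphisms of Hecke algebras

Let $\nu$ be a finite-dimensional representation of an open pro-$p$-subgroup $U$. The algebra $\mathscr H_R(\mathtt G,\nu)\cong\mathrm{End}(\mathrm{ind}_U^{\mathtt G}\nu)$ consists of the compactly supported functions $\Phi:\mathtt G\to\mathrm{End}_R(\nu)$ with $\Phi(ugu')=\nu(u)\Phi(g)\nu(u')$. Its product is $(\Phi_1\Phi_2)(g)=\sum_{x\in\mathtt G/U}\Phi_1(x)\Phi_2(x^{-1}g)$. For trivial $\nu$ we write $\mathscr H_R(\mathtt G,U)$.

Summation over fibres is an algebra homomorphism $\mathrm{pr}_*:\mathscr H_R(\widetilde{\mathtt G},\nu)\to\mathscr H_R(\mathtt G,\nu)$. By lemma 1.1, it identifies the functions supported in $U\tilde gU$ with those supported in $UgU$.

Let $\mathtt G'$ be a closed subgroup and $U'=U\cap\mathtt G'$. For $x$ in $\mathtt G'$ or $\widetilde{\mathtt G}'$, let $f_x$ be the characteristic function of $U'xU'$.

**Definition 1.2.** An element $x\in\mathtt G'$ is *rigid* if, for every $y\in\mathtt G'$, the map $\mathrm{pr}$ is injective on $U\tilde xU\tilde yU\cap U\widetilde{\mathtt G}'U$.

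**Proposition 1.3.** *Let $\Psi:\mathscr H_R(\mathtt G',U')\to\mathscr H_R(\mathtt G,\nu)$ be an algebra isomorphism such that each $\Psi(f_x)$ is supported in $UxU$. Suppose that, in $\mathscr H_{\mathbb Z}(\mathtt G',U')$, each $f_x$ is a product $f_{x_1}\cdots f_{x_k}$ with all $x_i$ rigid. Let $\widetilde\Psi(f_{\tilde x})$ be the function supported in $U\tilde xU$ whose image under $\mathrm{pr}_*$ is $\Psi(f_x)$. Then*
$$\widetilde\Psi:\mathscr H_R(\widetilde{\mathtt G}',U')\to\mathscr H_R(\widetilde{\mathtt G},\nu)$$
*is an algebra isomorphism.*

*Proof.* The $\Psi(f_x)$ form a basis, each member of which is supported in one double coset. So their lifts form a basis of $\mathscr H_R(\widetilde{\mathtt G},\nu)$. Thus $\widetilde\Psi$ is bijective, we have $\mathrm{pr}_*\widetilde\Psi=\Psi\,\mathrm{pr}_*$, and all of $\mathscr H_R(\widetilde{\mathtt G},\nu)$ is supported in $U\widetilde{\mathtt G}'U$.

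Let $x$ be rigid and $y\in\mathtt G'$. The functions $\widetilde\Psi(f_{\tilde x}f_{\tilde y})$ and $\widetilde\Psi(f_{\tilde x})\widetilde\Psi(f_{\tilde y})$ are supported in $U\tilde xU\tilde yU\cap U\widetilde{\mathtt G}'U$ and have the same image under $\mathrm{pr}_*$. Hence they are equal.

It remains to see that the $f_{\tilde x}$ with $x$ rigid generate the algebra. If $f_x=f_{x_1}\cdots f_{x_k}$ over $\mathbb Z$, then $f_{\tilde x_1}\cdots f_{\tilde x_k}$ takes non-negative integer values and has image $f_x$. So it equals $f_{\tilde x}$ for some preimage $\tilde x$ of $x$. Varying $\tilde x_1$ gives all preimages. ∎

## 2. The linear group

In this section we recall the results on $G=GL_r(F)$ that we use, and we deduce a lemma on traces.

### 2.1. Heisenberg representations

An *endo-parameter* of $G$ is a formal sum $\boldsymbol\Theta=\sum_j m_j\Theta_j$ of distinct endo-classes with $\sum_j m_j\deg\Theta_j=r$. Put $r_j=m_j\deg\Theta_j$ and $L=\prod_jGL_{r_j}(F)$. In each $GL_{r_j}(F)$ choose a maximal simple character of endo-class $\Theta_j$, attached to a hereditary order $\mathfrak A_j$ and a field $E_j=F[\beta_j]$. Let $J^1_L=\prod_jJ^1(\beta_j,\mathfrak A_j)$ and
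$$G'=\prod_jGL_{m_j}(E_j),\qquad K'=\prod_jGL_{m_j}(\mathcal O_{E_j}),\qquad\mathscr G=K'/K'_1=\prod_jGL_{m_j}(\mathfrak k_{E_j}),$$
where $K'_1$ is the pro-$p$-radical of $K'$.

We write $(J^1,\eta)$ and $(J,\kappa)$ for the pairs called $(\mathbf J^1_{max},\boldsymbol\eta_{max})$ and $(\mathbf J_{max},\boldsymbol\kappa_{max})$ in [Chi18, §4.1], adding the index $\boldsymbol\Theta$ when needed. The group $J^1$ is an open pro-$p$-group, normal in $J=K'J^1$, and $J^1\cap G'=K'_1$. The representation $\eta$ is irreducible and $\kappa$ extends it. For opposite parabolic subgroups $LN$ and $L\bar N$ we have
$$J^1=(J^1\cap\bar N)\,J^1_L\,(J^1\cap N).\tag{2.1}$$

When there is one endo-class, $\eta$ is the Heisenberg representation and $\kappa$ is any $\beta$-extension. For the null endo-class, $\eta$ is the trivial character of the pro-$p$-radical of $GL_r(\mathcal O_F)$. The pairs $(J^1,\eta)$ over $R$ correspond to those over $\mathbb C$ under Brauer's identification of the representations of a pro-$p$-group [MS14, §2].

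**Theorem 2.1** ([Chi18, §§3.7, 4.1, 5.2], [SS16]).

1. *There is an isomorphism $\Psi:\mathscr H_R(G',K'_1)\to\mathscr H_R(G,\eta)$ such that $\Psi(f_x)$ is supported in $J^1xJ^1$ for $x\in G'$, and $\Psi(f_k)(k)=\kappa(k)$ for $k\in K'$.*
2. *The category $\mathscr R_R(G)$ is the product over $\boldsymbol\Theta$ of the subcategories of representations generated by their $\eta_{\boldsymbol\Theta}$-isotypic part. An irreducible representation lies in the factor given by the endo-classes of its supercuspidal support.*

In particular, $\eta_{\boldsymbol\Theta}$ and $\eta_{\boldsymbol\Theta'}$ do not intertwine if $\boldsymbol\Theta\ne\boldsymbol\Theta'$.

### 2.2. The functor $\mathsf K$

For a representation $V$ of $G$, let $\mathsf K(V)=\mathsf K_\kappa(V)=\mathrm{Hom}_{J^1}(\eta,V)$. The group $J/J^1=\mathscr G$ acts on it by $x.\varphi=x\circ\varphi\circ\kappa(x)^{-1}$. In the rest of this section $R=\mathbb C$.

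Let $\mathfrak k_m/\mathfrak k$ be an extension of finite fields of degree $m$, and let $\xi$ be a character of $\mathfrak k_m^\times$ with $d$ Galois conjugates. It is the Green parameter of a cuspidal representation of $GL_d(\mathfrak k)$. We write $\mathrm{St}(\xi)$ for the generic constituent of the representation of $GL_m(\mathfrak k)$ parabolically induced from $m/d$ copies of it.

A *standard module* of $G$ is a product $\delta_1\times\cdots\times\delta_t$ of essentially square-integrable representations. The standard modules form a basis of the Grothendieck group. Two of them are in the same *family* if they differ by unramified twists and reordering of the $\delta_i$.

**Theorem 2.2** ([SZ99, §§5–6], [SS16], [Zel81]). *The functor $\mathsf K$ maps the families of standard modules with endo-parameter $\boldsymbol\Theta$ bijectively onto a basis of the Grothendieck group of $\mathscr G$. This basis consists of the parabolic inductions of tensor products of representations $\mathrm{St}(\xi)$. If $\boldsymbol\Theta=m\Theta$, the families with $t=1$ go to the representations $\mathrm{St}(\xi)$ of $\mathscr G$, and the others go to properly induced representations.*

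### 2.3. A lemma on traces

Fix a Haar measure on $G$. For $f,f'\in C_c^\infty(G)$, write $f\equiv f'$ if every invariant distribution vanishes on $f-f'$. By Kazhdan's density theorem [Kaz86a, Kaz86b], this holds as soon as $f$ and $f'$ have the same trace on every irreducible representation.

For class functions on $\mathscr G$, put $\langle\phi_1,\phi_2\rangle=|\mathscr G|^{-1}\sum_g\phi_1(g)\phi_2(g^{-1})$. We identify a representation of $\mathscr G$ with its character. To a class function $\phi$ we attach the function supported in $J$ given by
$$f_{\kappa,\phi}(x)=\mathrm{vol}(J)^{-1}\,\mathrm{tr}\,\kappa(x^{-1})\,\phi(x^{-1}).$$
For admissible $\pi$ we have
$$\mathrm{tr}\,\pi(f_{\kappa,\phi})=\langle\mathsf K_\kappa(\pi),\phi\rangle.\tag{2.2}$$
Indeed, when $\phi$ is an irreducible character $\rho$, both sides are the multiplicity of $\kappa\otimes\rho$ in $\pi$.

**Lemma 2.3.** *Let $e_U$ be the idempotent of an open pro-$p$-subgroup $U$. There are class functions $\phi_{\boldsymbol\Theta}$ on the groups $\mathscr G_{\boldsymbol\Theta}$, supported on unipotent elements and almost all zero, such that*
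$$e_U\equiv\sum_{\boldsymbol\Theta}f_{\kappa_{\boldsymbol\Theta},\phi_{\boldsymbol\Theta}}.$$

*Proof.* For a standard module $I$, the number $\dim I^U$ depends only on the family of $I$. It vanishes outside finitely many Bernstein components. By theorem 2.2 we can choose $\phi_{\boldsymbol\Theta}$, almost all zero, with $\langle\mathsf K(I),\phi_{\boldsymbol\Theta}\rangle=\dim I^U$ for all $I$ of endo-parameter $\boldsymbol\Theta$. The congruence follows from (2.2) and the density theorem.

The set $G_{tu}$ is open, closed and invariant, so we may multiply the congruence by its characteristic function. This does not change $e_U$. It restricts each $\phi_{\boldsymbol\Theta}$ to the unipotent elements, whose preimage in $J$ is $J\cap G_{tu}$. ∎

## 3. The isomorphism $\mathscr H_R(\widetilde G,\eta)\cong\mathscr H_R(\widetilde G',K'_1)$

In this section we check the hypothesis of proposition 1.3 for a tame cover $\widetilde G$, with $U=J^1$ and $\mathtt G'=G'$.

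**Lemma 3.1.** *Let $LN$ and $L\bar N$ be opposite parabolic subgroups, let $l,l'\in L$ and let $v\in\bar N$. If $vl\in J^1l'J^1$, then $l\in J^1_Ll'J^1_L$ and $\mathbf s(v)\tilde l\in J^1\tilde lJ^1$.*

*Proof.* By (2.1) we can write $vl=v_1(a_1u_1l'u_2a_2)v_2$ with $v_i\in J^1\cap\bar N$, $a_i\in J^1_L$ and $u_i\in J^1\cap N$. The bracket lies in $LN\cap\bar Nl=\{l\}$. Hence $l=a_1l'a_2$ and $v=v_1\cdot lv_2l^{-1}$. Applying $\mathbf s$ to the second equality gives $\mathbf s(v)\tilde l=\mathbf s(v_1)\tilde l\,\mathbf s(v_2)$. ∎

**Lemma 3.2.** *An element $x\in G'$ is rigid if it satisfies the following two conditions.*

(a) *The groups $J^1_L$ and $x^{-1}J^1_Lx$ lie in a common open pro-$p$-subgroup $W$ of $L$.*

(b) *We have $x(J^1\cap N)x^{-1}\subset J^1$ for some parabolic subgroup $LN$.*

*Proof.* Let $y\in G'$ and $X=J^1_L\tilde xJ^1_L\tilde yJ^1_L$. By (a) we have $X\subset\tilde xW\tilde yJ^1_L$, so $\mathrm{pr}$ is injective on $X$ by lemma 1.1.

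By (b) and (2.1) we have $J^1\tilde xJ^1\tilde yJ^1\subset J^1\bar NXJ^1$. By the second assertion of lemma 3.1, the intersection of this set with $J^1\widetilde LJ^1$ lies in $J^1XJ^1$.

Each double coset $J^1\tilde lJ^1$ with $\tilde l\in X$ projects injectively. Suppose that two of them, given by $\tilde l,\tilde l'\in X$, have the same image. By lemma 3.1 we have $l=a_1l'a_2$ with $a_i\in J^1_L$. Since $\mathrm{pr}$ is injective on $X$, we get $\tilde l=a_1\tilde l'a_2$, so the two double cosets coincide. ∎

**Theorem 3.3.** *There is an algebra isomorphism*
$$\widetilde\Psi:\mathscr H_R(\widetilde G',K'_1)\to\mathscr H_R(\widetilde G,\eta)$$
*such that $\widetilde\Psi(f_{\tilde x})$ is supported in $J^1\tilde xJ^1$, and $\widetilde\Psi(f_{\tilde k})(\tilde k)=\kappa(k)$ for $k\in K'$.*

*Proof.* Let $\varpi_j$ be a uniformizer of $E_j$ and let $\tau_{j,i}=\mathrm{diag}(1_i,\varpi_j1_{m_j-i})\in GL_{m_j}(E_j)$. Let $\Omega$ consist of $K'$, the centre of $G'$ and the $\tau_{j,i}$. The Cartan decomposition and the Iwahori factorization of $K'_1$ show that each $f_x$ is, over $\mathbb Z$, a product of functions $f_\omega$ with $\omega\in\Omega$ (compare [Chi18, §3.4]).

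Every $\omega\in\Omega$ satisfies (a). Indeed, $J^1_L$ lies in $\prod_jU^1(\mathfrak A_j)$, which is normalized by $K'$ and by the centre of $G'$. The lattice chain of $\mathfrak A_j$ is $\{\varpi_j^a\mathcal O_{E_j}^{m_j}\}_{a\in\mathbb Z}$, and its union with its translate by $\tau_{j,i}^{-1}$ is again a chain. If $\mathfrak A'$ is the order of this union, then $U^1(\mathfrak A')$ contains both $U^1(\mathfrak A_j)$ and $\tau_{j,i}^{-1}U^1(\mathfrak A_j)\tau_{j,i}$.

Choose $z$ in the centre of $L$ which contracts $N$. For large $a$, the element $z^a\omega$ satisfies (a) and (b). The element $z^{-a}$ satisfies them for the opposite parabolic subgroup. Both are therefore rigid, and $f_\omega=f_{z^{-a}}f_{z^a\omega}$. We conclude by proposition 1.3 and theorem 2.1. ∎

## 4. The category equivalence

In this section we decompose $\mathscr R_R(\widetilde G)$ by endo-parameter, identify each factor with a level-0 category, and construct types.

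### 4.1. Decomposition by endo-parameter

**Proposition 4.1.** *Every non-zero representation of $\widetilde G$ contains some $\eta_{\boldsymbol\Theta}$.*

*Proof.* Representations of pro-$p$-groups over $R$ are semisimple. So we may extend scalars and pass to a subquotient, and assume that $R$ is uncountable and that the representation $\tilde\pi$ is irreducible.

Then $\tilde\pi$ is admissible, by the usual argument [Vig96, II.2]. It embeds in the parabolic induction of an irreducible cuspidal representation of some $\widetilde M$. The centre of $\widetilde M$ acts on the latter by a character. By the Cartan decomposition, the functions $g\mapsto e_Ugv$ are compactly supported modulo this centre, so their values span a finite-dimensional space.

For each open pro-$p$-subgroup $W$ of $G$, the restriction $\tilde\pi|_W$ corresponds to an admissible complex representation $\tilde\pi_W$ of $W$. The characters of the $\tilde\pi_W$ are distributions which agree on overlaps, so they glue to a distribution $\chi$ on $G_{tu}$. We extend it by zero to $G$. By (1.1), it is invariant under $G$.

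Suppose that $\tilde\pi$ contains no $\eta_{\boldsymbol\Theta}$. Let $\phi$ be supported on unipotent elements. Then $f_{\kappa,\phi}$ is the sum of its restrictions to cosets $xJ^1$ with $x\in J\cap G_{tu}$. Each restriction is supported in the pro-$p$-group $W=\langle x\rangle J^1$ and is unchanged by convolution with the idempotent of $\eta$. It therefore acts by zero on $\tilde\pi_W$, and $\chi(f_{\kappa,\phi})=0$.

Lemma 2.3 now gives $\dim\tilde\pi^U=\chi(e_U)=0$ for every $U$, which is absurd. ∎

Let $\mathscr R(\widetilde G,\eta)$ be the category of representations generated by their $\eta$-isotypic part. Let $\mathscr R(\widetilde G',K'_1)$ be the *level-0 category*, whose objects are generated by their $K'_1$-invariant vectors.

**Theorem 4.2.** *We have*
$$\mathscr R_R(\widetilde G)=\prod_{\boldsymbol\Theta}\mathscr R(\widetilde G,\eta_{\boldsymbol\Theta}).$$
*Moreover, $\mathscr R(\widetilde G',K'_1)$ is a direct factor of $\mathscr R_R(\widetilde G')$.*

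*Proof.* The representations $\mathrm{ind}_{J^1}^{\widetilde G}\eta_{\boldsymbol\Theta}$ are finitely generated and projective. By lemma 1.1 and theorem 2.1, there is no non-zero morphism between two different ones.

Let $V_{\boldsymbol\Theta}$ be the subrepresentation of $V$ generated by its $\eta_{\boldsymbol\Theta}$-isotypic part. It contains no $\eta_{\boldsymbol\Theta'}$ with $\boldsymbol\Theta'\neq\boldsymbol\Theta$. So the representations $V/\sum V_{\boldsymbol\Theta}$ and $V_{\boldsymbol\Theta}\cap\sum_{\boldsymbol\Theta'\ne\boldsymbol\Theta}V_{\boldsymbol\Theta'}$ contain no $\eta$ at all. They vanish by proposition 4.1.

Taking tensor products extends lemma 2.3 to a finite product of general linear groups over finite extensions of $F$, with $U$ a product subgroup. The same proof therefore decomposes $\mathscr R_R(\widetilde G')$. The factor of the null endo-parameter is $\mathscr R(\widetilde G',K'_1)$. ∎

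### 4.2. Reduction to level 0

For a representation $V$ of $\widetilde G$, the formula of paragraph 2.2 makes $\mathsf K(V)=\mathrm{Hom}_{J^1}(\eta,V)$ a representation of $\widetilde J/J^1=\widetilde K'/K'_1$.

**Theorem 4.3.** *There is an equivalence of categories*
$$\mathbf F:\mathscr R(\widetilde G,\eta)\to\mathscr R(\widetilde G',K'_1)$$
*together with natural isomorphisms $\mathbf F(V)^{K'_1}\cong\mathsf K(V)$ of representations of $\widetilde K'$. In particular $\mathbf F$ respects the action of $\mu$, and every block of $\mathscr R_R(\widetilde G)$ is equivalent to a level-0 block of some $\mathscr R_R(\widetilde G')$.*

*Proof.* By theorem 4.2 the two categories are direct factors, with progenerators $\mathrm{ind}_{J^1}^{\widetilde G}\eta$ and $\mathrm{ind}_{K'_1}^{\widetilde G'}1$. So the functors $\mathrm{Hom}_{J^1}(\eta,-)$ and $(-)^{K'_1}$ identify them with the categories of right modules over the two algebras of theorem 3.3. This defines $\mathbf F$.

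For $\tilde k\in\widetilde K'$, the element $f_{\tilde k^{-1}}$ acts on invariant vectors as $\tilde k$. Its image under $\widetilde\Psi$ acts on $\mathsf K(V)$ by $\varphi\mapsto\tilde k\circ\varphi\circ\kappa(k)^{-1}$. This gives the equivariance. ∎

### 4.3. Types

From now on $R=\mathbb C$. The Bernstein decomposition holds for finite central extensions [Ber84], and its components are the blocks. A *type* for a component is an irreducible representation of a compact open subgroup that occurs in the irreducible representations of this component and in no others.

Let $P$ be the preimage in $K'$ of a standard parabolic subgroup of $\mathscr G$, and let $P_1$ be its pro-$p$-radical. Let $M$ be the corresponding block diagonal subgroup of $G'$. Put $M_0=M\cap P$, $M_1=M\cap P_1$ and $A=Z(M)M_0$.

An irreducible representation $\sigma$ of $\widetilde P/P_1=\widetilde M_0/M_1$ is *cuspidal* if no unipotent radical of a proper parabolic subgroup of $M_0/M_1$ fixes a non-zero vector. The next lemma adapts the argument of Moy and Prasad [MP96]; see also [HW09].

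**Lemma 4.4.** *Let $\sigma$ be cuspidal.*

1. *The irreducible representations of $\widetilde M$ containing $\sigma$ are the unramified twists of one cuspidal representation $\varrho$. Any cuspidal representation of $\widetilde M_0/M_1$ occurring in $\varrho$ is conjugate to $\sigma$ under $\widetilde A$.*
2. *The pair $(\widetilde P,\sigma)$ is a type for the component $[\widetilde M,\varrho]$ of $\widetilde G'$.*

*Proof.* (1) Let $g\in M\setminus A$. By the Cartan decomposition, the image of $M_0\cap gM_1g^{-1}$ in $M_0/M_1$ is the unipotent radical of a proper parabolic subgroup. So only elements of $\widetilde A$ can intertwine two cuspidal representations of $\widetilde M_0/M_1$. This proves the second assertion.

It also shows that any irreducible representation $\Lambda$ of $\widetilde A$ containing $\sigma$ induces to an irreducible cuspidal representation of $\widetilde M$. Every irreducible representation of $\widetilde M$ containing $\sigma$ contains such a $\Lambda$. For two of them, $\mathrm{Hom}_{\widetilde M_0}(\Lambda,\Lambda')$ is a non-zero finite-dimensional representation of the lattice $A/M_0$, so it has an eigenvector. Hence $\Lambda'$ is the twist of $\Lambda$ by a character of $A/M_0$, and this character extends to an unramified character of $M$.

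(2) By (1), it suffices to show that $V^{P_1}\to(V_N)^{M_1}$ is bijective for every representation $V$ and every parabolic subgroup $MN$ of $G'$.

In the standard apartment, take a ray $(y_t)_{t\ge0}$ starting in the facet of $P$, in the direction of a central cocharacter of $M$. Let $U_t$ be the pro-$p$-radical of the parahoric subgroup at $y_t$, so that $U_t=(U_t\cap\bar N)M_1(U_t\cap N)$. Choose the direction so that $U_t\cap N$ increases to $N$ and $U_t\cap\bar N$ decreases to $1$. Outside a discrete set of exceptional $t$, the reductive quotient at $y_t$ is $M_0/M_1$.

For non-exceptional $t<t'$, averaging over $U_{t'}\cap N$ maps $V^{U_t}$ to $V^{U_{t'}}$. The direct limit of these spaces is $(V_N)^{M_1}$. It remains to see that the map is bijective when $t$ and $t'$ are separated by one exceptional value $t_0$.

In that case $U_t$ and $U_{t'}$ define opposite unipotent radicals in the reductive quotient at $y_{t_0}$. Both lie in a product $S$ of finite special linear groups. By [HL94], averaging is a bijection between their invariants in any representation of the reductive quotient. By induction from $S$, the same holds in any representation of $S$. The abelianization and the Schur multiplier of $S$ are $p$-groups [Ste81], so the cover splits over $S$, necessarily compatibly with $\mathbf s$. We can therefore apply this to $V^{U_{t_0}}$. ∎

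**Theorem 4.5.** *For every $\boldsymbol\Theta$, $P$ and cuspidal $\sigma$, the pair $(\widetilde PJ^1,\kappa\otimes\sigma)$ is a type for a Bernstein component of $\widetilde G$. Its Hecke algebra is isomorphic to that of $(\widetilde P,\sigma)$ in $\widetilde G'$. Every Bernstein component of $\widetilde G$ has a type of this form.*

*Proof.* The representation $\kappa\otimes\sigma$ is irreducible because $\eta$ and $\sigma$ are. For $V$ in $\mathscr R(\widetilde G,\eta)$, theorem 4.3 gives
$$\mathrm{Hom}_{\widetilde PJ^1}(\kappa\otimes\sigma,V)=\mathrm{Hom}_{\widetilde P}(\sigma,\mathsf K(V))=\mathrm{Hom}_{\widetilde P}(\sigma,\mathbf F(V)).$$
Hence $\mathbf F$ takes $\mathrm{ind}(\kappa\otimes\sigma)$ to $\mathrm{ind}\,\sigma$, and the first two assertions follow from lemma 4.4.

Now let $V$ be irreducible. It lies in some $\mathscr R(\widetilde G,\eta)$. Choose $P$ minimal with $\mathbf F(V)^{P_1}\ne0$. Then every constituent $\sigma$ of this space is cuspidal, and $V$ contains $\kappa\otimes\sigma$. ∎

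## 5. The metaplectic correspondence

In this section we compute the inertial class of a lift. We assume that $F$ has characteristic 0, that $n$ divides $q-1$, and that $\widetilde G$ splits over $GL_r(\mathcal O_F)$. The last two conditions hold for tame Kazhdan–Patterson covers [KP84]. The character $\chi_{\tilde\pi}$ of an irreducible representation of $\widetilde G$ is a locally integrable function [Li12].

### 5.1. Lifts

An element $x$ of a compact subgroup of $G$ is uniquely a commuting product $\zeta u$, with $\zeta$ of finite order prime to $p$ and $u\in G_{tu}$. We call $x$ *good* if $F[\zeta^n]=F[\zeta]$. In that case $F[x^n]=F[x]$. Note that $\tilde x^n$ does not depend on the choice of $\tilde x$.

**Definition 5.1.** An essentially square-integrable representation $\pi$ of $G$ is a *lift* of an irreducible representation $\tilde\pi$ of $\widetilde G$ if there is a constant $c\neq0$ such that
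$$\chi_{\tilde\pi}(\tilde x^n)=c\,\chi_\pi(x)\quad\text{for all good elliptic regular }x.\tag{5.1}$$

The lift of [FK86, Zou23a] has this property. When $x^n$ is elliptic regular, its defining identity reads
$$\Delta(x^n)\chi_{\tilde\pi}(x^*)=c\,\Delta(x)\chi_\pi(x),$$
where $\Delta$ is the usual discriminant factor. Here $x^*=\tilde x^n$ for odd $n$. For even $n$, the two differ by quadratic Hilbert symbols in $-1$, $\det x$ and $\prod_{i<j}(\lambda_i+\lambda_j)$, where the $\lambda_i$ are the eigenvalues of $x$. For good $x$ these three elements are units, and $p$ is odd, so $x^*=\tilde x^n$ again. Finally, $\Delta(x^n)=\Delta(x)$ for good $x$.

### 5.2. The normalized $\beta$-extension

Let $\theta$ be a maximal simple character of $G$, with groups $H^1\subset J^1\subset J$ and field $E=F[\beta]$. Then $\mathscr G=GL_m(\mathfrak k_E)$. Let $E'/E$ be an unramified extension of degree $m$ with $\mathcal O_{E'}^\times\subset K'$, and let $\Gamma=\mathrm{Gal}(E'/E)$. Let $T$ be the group of roots of unity in $E'$ of order prime to $p$. We also view $T$ as an elliptic maximal torus of $\mathscr G$.

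The following normalization is of the kind used by Bushnell and Henniart [BH11, BH14].

**Lemma 5.2.** *There is a unique $\beta$-extension $\kappa$ of $\theta$ such that, for $\zeta\in T$, the number $\mathrm{tr}\,\kappa(\zeta)$ depends only on the field $F[\zeta]$. These numbers are non-zero integers.*

*Proof.* The $\mathbb F_p[T]$-module $Y=J^1/H^1$ is semisimple and carries the non-degenerate alternating form $\theta([\,\cdot\,,\cdot\,])$ [BK93, 3.4.1]. For a subgroup $S$ of $T$, let $Y_S$ be the sum of the simple submodules with kernel $S$. The $Y_S$ are mutually orthogonal. So $\eta=\bigotimes_S\eta_S$, where $\eta_S$ is the Heisenberg representation of the preimage $Q_S$ of $Y_S$ in $J^1/\ker\theta$. By coprimality $S$ acts trivially on $Q_S$, and $\eta_S$ extends to a representation $\kappa_S$ of $(T/S)\ltimes Q_S$.

An element $\zeta\notin S$ fixes only $0$ in $Y_S$. The space $\mathrm{End}(\eta_S)$ has a basis indexed by $Y_S$, which $\zeta$ permutes up to scalars. Hence $|\mathrm{tr}\,\kappa_S(\zeta)|=1$. If $a_1,\dots,a_d$ are the multiplicities in $\kappa_S$ of the $d$ characters of $T/S$, Parseval's formula gives
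$$\sum_{i<j}(a_i-a_j)^2=d-1.$$
For $d>1$, it follows that all the $a_i$ but one are equal, and that the remaining one differs from them by $1$. After twisting $\kappa_S$ by a character of $T/S$, its trace is a constant sign on $T\setminus S$.

The product $\kappa_T=\bigotimes_S\kappa_S$ extends $\eta$ to $TJ^1$. Its trace at $\zeta$ is a non-zero integer depending only on $Y^\zeta$. The space $Y^\zeta$ is the image of the centralizer of $\zeta$ in $J^1$, so it depends only on $F[\zeta]$.

Any $\beta$-extension restricts on $TJ^1$ to $\kappa_T\otimes\chi$ for some character $\chi$ of $T$. The action of $\Gamma$ on $T$ is realized by conjugation in $J$ and preserves each field $F[\zeta]$. So $\chi$ is $\Gamma$-invariant, and it factors through $\det:\mathscr G\to\mathfrak k_E^\times$. The $\beta$-extensions are the twists of one of them by characters of this determinant [BK93, 5.2.2], which proves existence.

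For uniqueness, suppose that $\chi(\zeta)$ depends only on $F[\zeta]$. A generator $\zeta$ of $T$ satisfies $F[\zeta^2]=F[\zeta]$. So $\chi(\zeta)^2=\chi(\zeta)$ and $\chi=1$. ∎

From now on $\kappa$ is this *normalized* $\beta$-extension. Let $\alpha$ be an automorphism of $\mathbb C$ that raises $p$-power roots of unity to the $n$-th power and fixes the roots of unity of order prime to $p$. Then $\theta^n=\alpha\circ\theta$ is a maximal simple character attached to $n\beta$. The operation $\theta\mapsto\theta^n$ permutes the maximal simple characters and the endo-classes. The conjugate $\kappa^{(n)}$ of $\kappa$ by $\alpha$ is the normalized $\beta$-extension of $\theta^n$.

**Lemma 5.3.** *Let $x=\zeta u\in J$ be good, with $\zeta\in T$. Then $\mathrm{tr}\,\kappa(x^n)=\mathrm{tr}\,\kappa^{(n)}(x)$.*

*Proof.* The pro-$p$-group $W=\langle u\rangle J^1$ is normalized by $\zeta$, and $\kappa|_W$ is irreducible. The elements $\zeta$ and $\zeta^n$ have the same centralizer $C$ in $W$.

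By Glauberman's theorem [Isa76, 13.6], the functions $v\mapsto\mathrm{tr}\,\kappa(\zeta v)$ and $v\mapsto\mathrm{tr}\,\kappa(\zeta^nv)$ on $C$ are multiples of the Glauberman correspondents of $\kappa|_W$ for $\langle\zeta\rangle$ and $\langle\zeta^n\rangle$ respectively. These correspondents are equal by transitivity [Isa76, 13.1]. The two functions agree at $v=1$ by lemma 5.2, so they are equal. Thus
$$\mathrm{tr}\,\kappa(\zeta^nu^n)=\mathrm{tr}\,\kappa(\zeta u^n)=\alpha\big(\mathrm{tr}\,\kappa(\zeta u)\big).\qquad∎$$

### 5.3. Level-0 parameters

Let $\rho$ be an irreducible representation of $\mathscr G$. Let $s(\rho)$ be the multiset formed by the Galois conjugates of the Green parameters of its cuspidal support. It consists of $m$ characters of finite extensions of $\mathfrak k_E$, two characters being identified when they correspond under a norm map. We write $s(\rho)^n$ for the multiset of their $n$-th powers.

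We use the following standard properties of the Deligne–Lusztig characters $R_T(\xi)$ [Gre55, DL76].

- Each constituent $\rho$ of $R_T(\xi)$ has $s(\rho)=\{\xi^\gamma\}_{\gamma\in\Gamma}$.
- The character $R_T(\xi)$ is orthogonal to all properly induced representations.
- We have $\langle\mathrm{St}(\xi'),R_T(\xi)\rangle=(-1)^{m-1}$ if $\xi'$ is $\Gamma$-conjugate to $\xi$, and this pairing is $0$ otherwise.
- The value of $R_T(\xi)$ at an element with Jordan decomposition $tv$ is $Q_t(v)\sum\xi(t')$. The sum runs over the $t'\in T$ conjugate to $t$, and $Q_t$ is the Green function of an elliptic maximal torus of the centralizer of $t$.

Fix a splitting of $\widetilde G$ over $J$. It makes $\mathsf K_\kappa(\tilde\pi)$ a representation of $\mathscr G$.

**Proposition 5.4.** *If $\tilde\pi$ is irreducible, then $s(\rho)^n$ is the same for all irreducible constituents $\rho$ of $\mathsf K_\kappa(\tilde\pi)$.*

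*Proof.* By theorem 4.3, the cuspidal supports of two constituents give pairs $(\widetilde P,\sigma)$ and $(\widetilde P',\sigma')$ contained in the irreducible representation $\mathbf F(\tilde\pi)$. By lemma 4.4, they are types for the same component. After conjugation by a permutation matrix in $K'$, we may therefore assume that $M=M'$ and that $\sigma'$ is the conjugate of $\sigma$ by some $\tilde z$ with $z\in Z(M)$.

The commutator with $\tilde z$ is a homomorphism $M_0/M_1\to\mu$. So $\sigma'$ is obtained from $\sigma$ by twisting each cuspidal factor by a character $\chi_i\circ\det$ with $\chi_i^n=1$. This multiplies its Green parameter by $\chi_i$. ∎

**Lemma 5.5.** *Let $\xi_1,\xi_2$ be characters of $T$, and suppose that $\xi_1$ is an $n$-th power. If the function*
$$h=\sum_{\gamma\in\Gamma}(\xi_1^\gamma-\xi_2^\gamma)$$
*vanishes on all good elements of $T$, then $\xi_1$ and $\xi_2$ are $\Gamma$-conjugate.*

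*Proof.* Suppose that they are not conjugate, so that $h\neq0$. Write $T=\mathbb F_{q^b}^\times$, where $m$ divides $b$. Some element of $T$ is not good, so $b\geq2$, $n\ge2$ and $q\ge3$.

Suppose first that $b\ge3$. By Zsigmondy's theorem there is a prime $\ell$ modulo which $q$ has order $b$. Then $\ell>b\geq m$ and $\ell\nmid n$, so every element of order divisible by $\ell$ is good. Hence $h$ is supported on the elements of order prime to $\ell$. Its Fourier coefficients are thus invariant under multiplication by characters of $\ell$-power order. The positive coefficients are indexed by the orbit of $\xi_1$, which therefore has at least $\ell$ elements. This is impossible.

Suppose now that $b=2$. Then $n$ is even, and the elements that are not good form the coset $\{\zeta:\zeta^{q-1}=-1\}$ of $\mathbb F_q^\times$. So $h$ has at least $q+1$ non-zero Fourier coefficients. It has at most $2m\le4$. Hence $q=3$, $m=2$, and both orbits have two elements. Now $\xi_1(-1)=1$, and $\xi_2(-1)=1$ because $-1$ is good. So $\xi_1$ and $\xi_2$ both have order $4$. They are then conjugate, a contradiction. ∎

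### 5.4. The inertial class of a lift

**Theorem 5.6.** *Let $\pi$ be a lift of $\tilde\pi$, and let $\theta$ be a maximal simple character of $G$ with normalized $\beta$-extension $\kappa$.*

1. *The representation $\tilde\pi$ contains $\theta$ if and only if $\pi$ contains $\theta^n$.*
2. *In that case there is a character $\xi$ of $T$ with $\langle\mathsf K_\kappa(\tilde\pi),R_T(\xi)\rangle\ne0$, and for any such $\xi$ we have*
$$\mathsf K_{\kappa^{(n)}}(\pi)\cong\mathrm{St}(\xi^n).$$
*Moreover, $s(\mathsf K_{\kappa^{(n)}}(\pi))=s(\rho)^n$ for every irreducible constituent $\rho$ of $\mathsf K_\kappa(\tilde\pi)$.*

*Proof.* Suppose that $\pi$ contains $\theta^n$. By theorem 2.2 we have $\mathsf K_{\kappa^{(n)}}(\pi)=\mathrm{St}(\xi')$ for some $\xi'$.

For $\zeta\in T$, put $\phi_\zeta=\sum_\xi\xi(\zeta)R_T(\xi)$, where $\xi$ runs over the characters of $T$. Let $g=tv$ be a Jordan decomposition in $\mathscr G$. By the character formula, $\phi_\zeta(g^{-1})$ equals $|T|\,Q_t(v)$ if $t$ is conjugate to $\zeta$, and is $0$ otherwise. Fix a good $\zeta\in T$ and put
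$$f=f_{\kappa^{(n)},\phi_\zeta},\qquad f'=f_{\kappa,\phi_{\zeta^n}}.$$

*First step: the power map takes $f$ to $f'$.* Let $J(\zeta)$ be the set of elements of $J$ whose part of order prime to $p$ is $J$-conjugate to $\zeta$. By the Schur–Zassenhaus theorem, it is the preimage of the corresponding subset of $\mathscr G$. So $f$ is supported in $J(\zeta)$, and $f'$ is supported in $J(\zeta^n)$.

The elements $\zeta$ and $\zeta^n$ have the same centralizer in $J$. By coprimality, the same is true in every quotient of $J$ by an open normal pro-$p$-subgroup. In each such quotient, $x\mapsto x^n$ is therefore a bijection between the images of $J(\zeta)$ and $J(\zeta^n)$. It follows that it is a measure-preserving bijection $J(\zeta)\to J(\zeta^n)$.

A unipotent element of a finite general linear group is conjugate to its $n$-th power. Together with lemma 5.3, this gives $f'(x^n)=f(x)$ on $J(\zeta)$. We view $f'$ on $\widetilde G$ through the splitting over $J$, which sends $x^n$ to $\tilde x^n$. Formula (2.2) holds for $\tilde\pi$ with the same proof, and we obtain
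$$\langle\mathsf K_\kappa(\tilde\pi),\phi_{\zeta^n}\rangle=\int_G\chi_{\tilde\pi}(\tilde x^n)f(x)\,dx.\tag{5.2}$$
The integral converges absolutely, by the same change of variable.

*Second step: only elliptic elements contribute.* By (2.2) and theorem 2.2, the trace of $f$ vanishes on every standard module with more than one factor. It thus vanishes on every properly induced representation. By the density theorem for Levi subgroups and parabolic descent, the orbital integrals of $f$ vanish at regular non-elliptic elements.

Both $\chi_\pi$ and $x\mapsto\chi_{\tilde\pi}(\tilde x^n)$ are class functions on $G$. By Weyl's integration formula, their integrals against $f$ may be taken over the elliptic regular set. All elements of $J(\zeta)$ are good, so (5.1) shows that (5.2) equals $c\,\mathrm{tr}\,\pi(f)$.

Put $a_\xi=\langle\mathsf K_\kappa(\tilde\pi),R_T(\xi)\rangle$ and let $O$ be the $\Gamma$-orbit of $\xi'$. We have proved that, for all good $\zeta\in T$,
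$$\sum_\xi a_\xi\,\xi^n(\zeta)=(-1)^{m-1}c\sum_{\xi''\in O}\xi''(\zeta).\tag{5.3}$$

*Third step: comparison of parameters.* At $\zeta=1$ the right side of (5.3) is non-zero. So some $a_\xi$ is non-zero, and in particular $\tilde\pi$ contains $\theta$.

Fix such a $\xi$. By proposition 5.4, the $n$-th powers of all characters with non-zero coefficient lie in the orbit of $\xi^n$. The coefficients are $\Gamma$-invariant, so the left side of (5.3) is a multiple of $\sum_\gamma(\xi^n)^\gamma$. Dividing each side by its value at $1$, we see that $\sum_\gamma(\xi^n)^\gamma$ and $\sum_\gamma\xi'^\gamma$ agree on good elements. By lemma 5.5, the character $\xi'$ is conjugate to $\xi^n$. The last assertion of (2) follows from proposition 5.4.

It remains to prove the other implication in (1). Suppose that $\tilde\pi$ contains $\theta$. The representation $\pi$ contains some maximal simple character, which we write as $\theta_1^n$. By the above, $\tilde\pi$ contains $\theta_1$. So $\theta$ and $\theta_1$ intertwine in $\widetilde G$, hence in $G$, and they have the same endo-class by theorem 2.1. The same then holds for $\theta^n$ and $\theta_1^n$, and so $\pi$ contains $\theta^n$. ∎

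By theorem 2.2, the character $\theta^n$ and the orbit of $\xi^n$ determine $\pi$ up to unramified twist. In particular, the lift is supercuspidal exactly when $\xi^n$ has $m$ distinct conjugates under $\Gamma$.
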